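\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Isoclinism and modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group algebra of a finite $2$-group over a field of
characteristic $2$ does not determine the group up to isoclinism. It
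determines neither the central quotient nor the derived subgroup, nor even the
group algebra of the derived subgroup. The isoclinism class is still
undetermined when the ordinary character table and its power maps are given as
well. In the other direction, we use kernel bundles of a universal derivation
to show that the modular group algebra of any finite $p$-group determines the
class numbers of its maximal subgroups.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GMR}, Garc\'ia-Lucas, Margolis and del R\'io found non-isomorphic
finite $2$-groups with isomorphic group algebras over every field $k$ of
characteristic $2$. This answered the modular isomorphism problem negatively.
It left open the problem of deciding which properties of a finite $p$-group $G$
can be recovered from $kG$ (see \cite[\S 8]{Mar}). Here we settle this problem
for the commutator structure of $G$.

Following Hall \cite{Hall}, groups $G$ and $H$ are called {\it isoclinic} if
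there are isomorphisms $G/Z(G) \simeq H/Z(H)$ and $G' \simeq H'$ compatible with
the commutator maps. The groups of \cite{GMR} are isoclinic to one another. So
are the members of each pair in the more general families of \cite{BZ} and
\cite{MS}, and we know of no other published counterexamples. A good deal of
the commutator structure is known to be visible in $kG$. For example, $kG$
determines the orders of $G/Z(G)$ and $G'$, and the factors of the Jennings
series of $G'$ (see \cite{San}, \cite{Mar}). One may therefore ask whether the
modular isomorphism problem has a positive answer up to isoclinism.

It does not. In Theorem \ref{thm:main} we give groups $G$ and $H$ of order
$2^{19}$ with $\bF_2G \simeq \bF_2H$ whose central quotients are not
isomorphic, and for which $kG' \not\simeq kH'$ for every field $k$ of
characteristic $2$. Theorem \ref{thm:lower} shows that the Frattini subgroup
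and the terms of the lower central series are not determined either.

One might hope to recover the missing information from characteristic zero.
Non-isomorphic $p$-groups with the same character table and power maps, known
as Brauer pairs, were first constructed by Dade \cite{Dade} (see also
\cite{EM}). Eick and Schanze \cite{ES} compare several such equivalence
relations on $p$-groups of small order. In Theorem \ref{thm:brauer} we construct
a Brauer pair of $2$-groups which have isomorphic group algebras over $\bF_2$
and are not isoclinic.

Some isoclinism invariants do survive. We prove for every prime $p$ that $kG$
determines how the conjugacy classes of $G$ are distributed among the cosets of
the Frattini subgroup. It follows that $kG$ determines the class numbers of the
maximal subgroups of $G$. Another consequence is the theorem of Bagi\'nski and
Kurdics \cite{BKu} that $kG$ detects whether $G$ has maximal class.

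Our examples are all $2$-groups and are built from the smallest pair in
\cite{GMR}. They say nothing about odd primes, for which we refer to \cite{GRS}
and \cite{Tuz}. Nor do they decide whether $kG$ determines the nilpotency class
of $G$ (see \cite{BKo}), its derived length, or its character degrees.

\vspace{0.1in}
Section \ref{sec:bundles} attaches vector bundles to the universal derivation of
a local algebra and computes their ranks for a group algebra. Section
\ref{sec:inv} reads off the resulting invariants of $kG$. Section
\ref{sec:constr} recalls the groups of \cite{GMR} and gives a criterion for
distinguishing their subdirect powers. We apply this criterion to wreath
products in Section \ref{sec:examples} and to central products in Section
\ref{sec:brauer}. The last three sections are independent of Sections
\ref{sec:bundles} and \ref{sec:inv}.

All groups are finite, and $k$ is a field of characteristic $p>0$. We write
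$g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h$, and we let $[g,G]$ be the subgroup
generated by the $[g,h]$ with $h \in G$. The Frattini subgroup of $G$ is
$\Phi(G)$, the terms of the lower central series are $\gamma_i(G)$, and the
number of conjugacy classes is $\kappa(G)$.

\section{The universal derivation and the bundles $\cK_\lambda(M)$}
\label{sec:bundles}

In this section $k$ is algebraically closed. Let $R$ be a finite dimensional
local $k$-algebra with radical $J$, and set $d = \dim J/J^2$. Let
$\fg = \Der_k(R)$, with basis $D_1,\dots,D_n$ and dual coordinates
$T_1,\dots,T_n \in k[\fg]$. The {\it universal derivation} is
\[
\Theta \ = \ \sum_{i=1}^n D_i \otimes T_i \ \in \ \fg \otimes k[\fg].
\]
Let $F$ be an algebraic closure of the function field $k(\fg)$. We denote by
$\Lambda \subset F$ the additive group generated by the eigenvalues of $\Theta$
on $R_F = R \otimes F$.

Our aim is to compare the gradings of $R$ given by different group bases. This
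is a case of the principle that weight multiplicities in a restricted Lie
algebra do not depend on the choice of a torus of maximal dimension
(\cite{Pr}, \cite{Far}). We give a direct argument, using the technique of
kernel sheaves of a universal operator found in \cite{FP} and \cite{CFP}.

\begin{lemma}
\label{le:rank}
The group $\Lambda$ has order at most $p^d$.
\end{lemma}

\begin{proof}
Since $\Theta$ is a derivation, its generalized eigenspaces form a grading of
the algebra $R_F$ by $\Lambda$. Choose $d$ homogeneous elements whose images
form a basis of $R_F/(F + J_F^2)$. These elements generate $R_F$ as an algebra,
because $J_F$ is nilpotent. Hence their degrees generate the $\bF_p$-vector
space $\Lambda$.
\end{proof}

The elements of $\Lambda$ are integral over $k[\fg]$. We set
\[
X \ = \ \Spec k[\fg][\lambda, \lambda^{-1} : 0 \neq \lambda \in \Lambda].
\]
This variety is irreducible, since its coordinate ring is a subring of $F$. A
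point $x \in X(k)$ determines a derivation $\Theta_x \in \fg$ and an injective
homomorphism $\Lambda \to k$, $\lambda \mapsto \lambda(x)$.

\begin{defn}
A {\it tensor module} is a subquotient of the $\fg$-module $R^{\otimes m}$ for
some $m \geq 1$. For a tensor module $M$ and $\lambda \in \Lambda$, set
\[
\cK_\lambda(M) \ = \ \Ker\{ (\Theta - \lambda)^{\dim M} :
M \otimes \cO_X \to M \otimes \cO_X \}.
\]
\end{defn}

\begin{prop}
\label{prop:bundle}
The sheaf $\cK_\lambda(M)$ is a vector bundle on $X$. Its fiber at $x \in X(k)$
is the generalized eigenspace of $\Theta_x$ on $M$ for the eigenvalue
$\lambda(x)$.
\end{prop}

\begin{proof}
Each eigenvalue of $\Theta$ on $M \otimes F$ is a sum of eigenvalues on $R_F$,
and so lies in $\Lambda$. Therefore
$\prod_{\lambda} (\Theta-\lambda)^{\dim M}$ annihilates $M \otimes \cO_X$.
Differences of distinct elements of $\Lambda$ are units in $k[X]$, so the
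Chinese remainder theorem gives
$M \otimes \cO_X = \bigoplus_\lambda \cK_\lambda(M)$. Thus each summand is
locally free, and $M$ is the direct sum of the fibers at $x$. The operator
$\Theta_x - \lambda(x)$ is nilpotent on the fiber of $\cK_\lambda(M)$. As the
scalars $\lambda(x)$ are distinct, this identifies the fibers.
\end{proof}

Suppose now that $R = kG$ for a $p$-group $G$. Put $V_G = G/\Phi(G)$, so that
$|V_G| = p^d$. A homomorphism $\chi: V_G \to (k,+)$ defines a derivation
$D_\chi$ of $kG$ by $D_\chi(g) = \chi(\bar g)g$. These derivations act
diagonally on $R^{\otimes m}$. Hence every tensor module is the direct sum of
its weight spaces
\[
M_{G,v} \ = \ \{ y \in M : D_\chi y = \chi(v)y \text{ for all } \chi \},
\qquad v \in V_G.
\]

\begin{thm}
\label{thm:weights}
There is an isomorphism $\iota_G: \Lambda \to V_G$ such that
\[
\dim M_{G,\iota_G(\lambda)} \ = \ \rk \cK_\lambda(M)
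\]
for every $\lambda \in \Lambda$ and every tensor module $M$.
\end{thm}

\begin{proof}
Choose an injective homomorphism $\chi: V_G \to k$. By integrality, evaluation
at $D_\chi$ extends from $k[\fg]$ to a homomorphism $x: k[\fg][\Lambda] \to k$.
This homomorphism carries the characteristic polynomial of $\Theta$ on $R$ to
that of $D_\chi$, whose set of roots is $\chi(V_G)$. Thus
$x(\Lambda) = \chi(V_G)$ has order $p^d$. By Lemma \ref{le:rank}, $x$ is
injective on $\Lambda$, and so defines a point of $X$ with $\Theta_x = D_\chi$.
Take $\iota_G = \chi^{-1} \circ x|_\Lambda$ and apply Proposition
\ref{prop:bundle}.
\end{proof}

\section{Numerical invariants of $kG$}
\label{sec:inv}

The bundles $\cK_\lambda(M)$ were defined without reference to a group basis.
Each tensor module therefore yields an invariant of the algebra $kG$. For
$v \in V_G$ and $i \geq 0$, set
\[
h_i(G,v) \ = \ \sum_{g} \dim H_i(C_G(g), \bF_p),
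\]
where $g$ runs through representatives of the conjugacy classes of $G$ contained
in the coset $v$. In particular, $h_0(G,v)$ is the number of these classes. The
sum $\sum_v h_i(G,v)$ is the dimension of the Hochschild homology group
$HH_i(kG)$, so it is an invariant of $kG$. The next theorem says that the
individual terms are invariants too.

\begin{thm}
\label{thm:classes}
Let $G$ and $H$ be $p$-groups with $kG \simeq kH$. Then there is an isomorphism
$f: V_G \to V_H$ which maps the image of $Z(G)$ onto the image of $Z(H)$ and
satisfies
\[
h_i(G,v) \ = \ h_i(H,f(v)) \qquad \text{for all } v \in V_G, \ i \geq 0.
\]
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed and that $kG = kH = R$. Put
$f = \iota_H \circ \iota_G^{-1}$. By Theorem \ref{thm:weights},
$\dim M_{G,v} = \dim M_{H,f(v)}$ for every tensor module $M$.

Derivations commute with the Hochschild boundary, so $HH_i(R)$ is a tensor
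module. The Hochschild complex of $kG$ is a direct sum of subcomplexes, spanned
by the tensors $g_0 \otimes \dots \otimes g_i$ for which $g_0 \cdots g_i$ lies
in a given conjugacy class. The summand for the class of $g$ has weight
$\bar g$, and its homology is $H_*(C_G(g),k)$ by \cite{Bur}. Hence
$\dim HH_i(R)_{G,v} = h_i(G,v)$.

Finally, let $[R,R]$ be the span of the elements $xy-yx$. The image of $Z(R)$
in $R/[R,R]$ is a tensor module. It has basis $Z(G)$, since the sum of a
non-central class lies in $[R,R]$. Its set of weights is therefore the image of
$Z(G)$ in $V_G$.
\end{proof}

\begin{cor}
\label{cor:max}
Let $G$ and $H$ be $p$-groups with $kG \simeq kH$. There is a bijection between
the maximal subgroups of $G$ and those of $H$ which preserves the class number
and the property of containing the center.
\end{cor}

\begin{proof}
We use the bijection induced by $f$. Let $N$ be a maximal subgroup of $G$, and
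let $s = \sum_{v \in N/\Phi(G)} h_0(G,v)$ be the number of classes of $G$
contained in $N$. Let $t$ be the number of $G$-invariant classes of $N$. By
Brauer's permutation lemma, $t$ is also the number of $G$-invariant irreducible
characters of $N$. Since $G/N$ has order $p$, orbit counting and Clifford theory
give
\[
s = t + \frac{\kappa(N)-t}{p}, \qquad
\kappa(G) = pt + \frac{\kappa(N)-t}{p}.
\]
Hence $\kappa(N) = (p+1)s - \kappa(G)$, and Theorem \ref{thm:classes} applies.
\end{proof}

An isoclinism matches the maximal subgroups $N$ containing the center and
preserves the commuting probabilities $\kappa(N)/|N|$. The list of these ratios
is thus an isoclinism invariant determined by $kG$.

\begin{ex}
A non-abelian $p$-group has maximal class if and only if some element has a
centralizer of order $p^2$ (see \cite[III.14.23]{Hup}). Equivalently,
$|V_G| = p^2$ and $h_0(G,v) = 1$ for some $v$. So Theorem \ref{thm:classes}
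contains the result of \cite{BKu} that having maximal class is an invariant of
$kG$.
\end{ex}

\section{Non-isoclinic groups with isomorphic group algebras: constructions}
\label{sec:constr}

From now on $p=2$. For $\e \in \{0,1\}$, let
\[
P_\e \ = \ \langle\, a,b,c \mid c = [b,a], \ a^{16} = b^8 = c^4 = 1, \
c^a = c^{-1}, \ c^b = c^{(-1)^\e} \,\rangle .
\]
These are the smallest groups of \cite{GMR}. We write $A_\e$ for the centralizer
of $c$ in $P_\e$, a subgroup of index $2$, and we set $r = ab$.

\begin{lemma}
\label{le:P}
The group $P_\e$ has order $2^9$. Moreover,
\begin{enumerate}
\item $P_\e' = \langle c \rangle$ has order $4$, and
$P_\e/P_\e' \simeq C_{16} \times C_8$;
\item $a^2$ is central, $A_\e$ is abelian, and all fourth powers are central;
\item $(a^ib^jc^l)^8 = a^{8i}$ for all $i,j,l$.
\end{enumerate}
In particular, $A_0$ has exponent $8$, whereas $A_1$ contains the element $r$ of
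order $16$.
\end{lemma}

\begin{proof}
The presentation shows that $\langle c\rangle$ is the derived subgroup, with
quotient $C_{16} \times C_8$. To see that $c$ has order $4$, map $P_\e$ onto the
dihedral group of order $16$. Send $a$ to a reflection, and send $b$ (if $\e=0$)
or $r$ (if $\e = 1$) to a rotation of order $8$.

We have $[b,a^2] = c\,c^a = 1$, so $a^2$ is central. Hence
$A_0 = \langle a^2,b,c\rangle$ and $A_1 = \langle a^2,r,c \rangle$ are abelian.
If $g \notin A_\e$, then $g^2$ commutes with $g$ and with $A_\e$, so it is
central. If $g \in A_\e$, then $g^a \in g\langle c\rangle$, so $g^4$ is central.

Finally, the square of $a^ib^jc^l$ lies in $a^{2i}b^{2j}\langle c \rangle$, and
$a^2$, $b^2$, $c$ belong to the abelian group $A_\e$. Taking fourth powers gives
(3).
\end{proof}

The following isomorphism is due to Garc\'ia-Lucas, Margolis and del R\'io. We
include a short proof because we need to know that it can be chosen to fix $a$.

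\begin{prop}[\cite{GMR}]
\label{prop:iso}
There is an algebra isomorphism $\phi: \bF_2P_1 \to \bF_2P_0$ with
$\phi(a) = a$.
\end{prop}

\begin{proof}
In $\bF_2P_0$, consider the unit $\tilde b = 1 + (1+b)a$. Conjugation by $a$
interchanges $b$ and $bc$, so
\[
\tilde b^{\,2} \ = \ 1 + (1+b)(1+bc)a^2 .
\]
This element lies in the commutative algebra $\bF_2A_0$ and commutes with $a$.
It is therefore central, and $\tilde b^{\,8} = 1 + (1+b^4)^2a^8 = 1$.

Put $\tilde c = [\tilde b,a]$. The identities
$1 = [\tilde b,a^2] = \tilde c\,\tilde c^{\,a}$ and
$1 = [\tilde b^{\,2},a] = \tilde c^{\,\tilde b}\,\tilde c$ show that both $a$ and
$\tilde b$ invert $\tilde c$. The ideal $I = (1+c)\bF_2P_0$ has a commutative
quotient and satisfies $I^4 = 0$. Thus $\tilde c \in 1+I$ and
$\tilde c^{\,4} = 1$.

We have shown that $a,\tilde b,\tilde c$ satisfy the relations of $P_1$. The
resulting algebra homomorphism $\phi$ is surjective because
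$b = 1 + (1+\tilde b)a^{-1}$. It is bijective since both algebras have dimension
$2^9$.
\end{proof}

\begin{cor}
\label{cor:wreath}
Let $Q$ be a group of permutations of a finite set $\Omega$. Then
$\phi^{\otimes \Omega}$ extends to an isomorphism
$\bF_2[P_1 \wr Q] \simeq \bF_2[P_0 \wr Q]$.
\end{cor}

\begin{proof}
The algebra $\bF_2[P_\e \wr Q]$ is the skew group algebra of $Q$ acting on
$(\bF_2P_\e)^{\otimes \Omega}$ by permutation of the factors, and
$\phi^{\otimes\Omega}$ commutes with this action.
\end{proof}

The groups $P_0$ and $P_1$ are distinguished by the exponent of the centralizer
of the derived subgroup (\cite{GMR}, \cite{GRS}). The same invariant
distinguishes suitable subdirect powers. Recall that a subgroup of $P_\e^\Omega$
is {\it subdirect} if it projects onto every factor.

\begin{lemma}
\label{le:subdirect}
If $N \subset P_\e^\Omega$ is subdirect, then $C_N(N') = N \cap A_\e^\Omega$.

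Consequently, let $N_0 \subset P_0^\Omega$ and $N_1 \subset P_1^\Omega$ be
subdirect. If $N_1$ contains a non-trivial element with all coordinates in
$\{1,r,r^{-1}\}$, then $N_0 \not\simeq N_1$.
\end{lemma}

\begin{proof}
The group $N'$ lies in $\langle c\rangle^\Omega$ and projects onto each factor
$\langle c \rangle$. So an element of $N$ centralizes $N'$ exactly when each of
its coordinates centralizes $c$. By Lemma \ref{le:P}, $C_{N_0}(N_0')$ has
exponent at most $8$, while $C_{N_1}(N_1')$ contains an element of order $16$.
\end{proof}

\section{Non-isoclinic groups with isomorphic group algebras: examples}
\label{sec:examples}

Commutators with the top group of a wreath product generate subdirect subgroups
of the base group. In this way the difference between the power structures of
$P_0$ and $P_1$ becomes a difference between commutator structures.

\begin{thm}
\label{thm:lower}
For every $n \geq 1$ there are $2$-groups $G$ and $H$ with
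$\bF_2G \simeq \bF_2H$ such that $\Phi(G) \not\simeq \Phi(H)$ and
\[
\gamma_i(G) \ \not\simeq \ \gamma_i(H) \qquad \text{for } 2 \leq i \leq n+1.
\]
\end{thm}

\begin{proof}
Let $Q$ be an elementary abelian $2$-group with basis $\sigma_1,\dots,\sigma_n$,
acting regularly on $\Omega = Q$. Take $G = P_0 \wr Q$ and $H = P_1 \wr Q$. Their
group algebras are isomorphic by Corollary \ref{cor:wreath}.

Regard $g \in P_\e$ as an element of the base group supported at the coordinate
$1 \in \Omega$. The iterated commutator $[g,\sigma_1,\dots,\sigma_n]$ has every
coordinate equal to $g^{\pm 1}$. Each subgroup in the statement contains all of
these commutators. Each also lies in the base group, because $Q$ is elementary
abelian. These subgroups are therefore subdirect, and Lemma \ref{le:subdirect}
applies on taking $g = r$.
\end{proof}

We now examine the case $n=1$. Let
\[
W_\e \ = \ P_\e \wr C_2 \ = \ (P_\e \times P_\e) \rtimes \langle\sigma\rangle,
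\qquad
N_\e \ = \ W_\e' \ = \ \{ (g,h) : gh \in P_\e' \}.
\]
These groups have orders $2^{19}$ and $2^{11}$.

We use the following part of Jennings' theorem \cite{Jen}. Let $N$ be a
$2$-group, let $J$ be the radical of $kN$, and let
$D_3(N) = \gamma_3(N)(N')^2N^4$. Then $g \mapsto g-1$ induces an isomorphism
$k \otimes N/\Phi(N) \to J/J^2$ and an injection
$k \otimes \Phi(N)/D_3(N) \to J^2/J^3$.

\begin{thm}
\label{thm:main}
Let $k$ be any field of characteristic $2$. Then $kW_0 \simeq kW_1$, but
\begin{enumerate}
\item $W_0/Z(W_0) \not\simeq W_1/Z(W_1)$;
\item $kW_0' \not\simeq kW_1'$.
\end{enumerate}
In particular, $W_0$ and $W_1$ are not isoclinic.
\end{thm}

\begin{proof}
The isomorphism $kW_0 \simeq kW_1$ comes from Corollary \ref{cor:wreath}. We
drop the subscript $\e$ and begin by describing $N = W'$. Put
\[
u = (a,a^{-1}), \qquad v = (b,b^{-1}), \qquad w = (c,1).
\]
Then $[v,u] = (c,c^{\pm1})$, $[w,u] = w^2$ and $[w,v] = w^{2\e}$. Hence $u,v,w$
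generate $N$. Each element of $N$ either centralizes or inverts $P' \times P'$,
and it follows that
\begin{equation}
\label{eq:N}
N' = \{ (c^i,c^j) : i \equiv j \bmod 2 \}, \qquad
\gamma_3(N) = (N')^2 = \langle (c^2,c^2) \rangle .
\end{equation}
Thus $N/N'$ has order $2^8$. It must be the direct product
$C_{16} \times C_8 \times C_2$ of the cyclic groups generated by $u$, $v$, $w$.

(1) We have $Z(W) = \{(g,g) : g \in Z(P)\}$. Let $C$ be the centralizer in
$W/Z(W)$ of the second derived subgroup of $W/Z(W)$. By \eqref{eq:N}, that
subgroup is generated by the images of $(c,c)$ and $(c^2,1)$. So $C$ is the
image of the set of elements $(g,h)$ and $(g,h)\sigma$ with $gh \in A_\e$.

Since $gh$ and $hg$ are conjugate and fourth powers in $P$ are central,
\[
((g,h)\sigma)^8 \ = \ ((gh)^4,(hg)^4) \ \in \ Z(W).
\]
If $\e = 0$ and $gh \in A_0$, then $g^8 = h^8 \in Z(P)$ by Lemma \ref{le:P}, so
$(g,h)^8 \in Z(W)$ as well. Thus $C$ has exponent at most $8$ when $\e=0$. When
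$\e = 1$, the image of $(r,1)$ lies in $C$ and has order $16$.

(2) Let $J$ be the radical of $kN$, and let $I$ be the ideal generated by all
$xy-yx$, so that $kN/I = k[N/N']$. Consider the following property of the
algebra $kN$:
\begin{quote}
$(*)$ there are $x,y \in J$, linearly independent modulo $J^2$, such that
$xy-yx \in J^3$ and $x^8 \notin I$.
\end{quote}
For $\e = 1$, the elements $x = uv-1$ and $y = w-1$ commute and satisfy $(*)$. We
show that $(*)$ fails for $\e = 0$.

The group $N/\gamma_3(N)$ has class $2$ and its derived subgroup has exponent
$2$. Its fourth power map is therefore a homomorphism. The image of this map is
generated by $u^4$ and $v^4$, has order at most $8$, and maps onto a subgroup of
order $8$ in $N/N'$. Hence $D_3(N) \cap N' = \gamma_3(N)$. By \eqref{eq:N} and
Jennings' theorem, $[v,u]-1$ and $w^2-1$ are linearly independent in $J^2/J^3$.

Write $\bar u,\bar v,\bar w$ for the basis of $J/J^2$ given by $u-1$, $v-1$,
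$w-1$. For $g,h \in N$ we have $gh-hg \equiv [g,h]-1$ modulo $J^3$. So for
$\e=0$ the commutator map $\bigwedge^2(J/J^2) \to J^2/J^3$ has kernel spanned by
$\bar v \wedge \bar w$. If $x,y \in J$ are independent modulo $J^2$ and
$xy-yx \in J^3$, it follows that
\[
x \ \in \ k(v-1) + k(w-1) + J^2 .
\]
Now $kN/I = k[T_1,T_2,T_3]/(T_1^{16},T_2^8,T_3^2)$, and the image of $x$ lies in
the ideal $(T_1^2,T_2,T_3)$. Every element of this ideal has eighth power zero.
Thus $x^8 \in I$.
\end{proof}

The same method applies when the top group has odd order.

\begin{ex}
Let $B_\e = P_\e \wr C_3$, with base group $S_\e$. The Sylow $2$-subgroup $S_\e$
is normal and contains its centralizer, so $kB_\e$ is a single block. Its
hyperfocal subgroup is $[S_\e,C_3]$. This subgroup contains $(g^{-1},g,1)$ and
its cyclic permutations for all $g \in P_\e$. By Corollary \ref{cor:wreath} and
Lemma \ref{le:subdirect}, the blocks $kB_0$ and $kB_1$ are isomorphic as
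algebras, but their hyperfocal subgroups are not isomorphic.
\end{ex}

\section{Brauer pairs associated to central products}
\label{sec:brauer}

We call a bijection of sets $\beta: G \to H$ a {\it Brauer equivalence} if it
satisfies three conditions: it maps conjugacy classes onto conjugacy classes;
$\chi \mapsto \chi\circ\beta$ is a bijection between the irreducible complex
characters of $H$ and those of $G$; and $\beta(g^n)$ is conjugate to
$\beta(g)^n$ for all $g$ and $n$. Groups related in this way have the same
character table and power maps.

We shall attach two Brauer equivalent groups $K_0,K_1$ to the groups $W_0,W_1$
in the two possible orders. The modular group algebra cannot distinguish $W_0$
from $W_1$, and the character table cannot distinguish $K_0$ from $K_1$, so
neither detects the order chosen.

\begin{defn}
Let $S = (\bZ/4)[t]/(t^2)$, and write $x = x_0 + x_1t$ for $x \in S$. For
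$j \in \{0,1\}$, define a biadditive map $m_j: S \times S \to S$ by
\[
m_j(x,y) \ = \ xy + 2j\,x_1y_1t.
\]
Let $K_j$ be the set $S^3$ with the multiplication
\[
(x,y,s)(x',y',s') \ = \ (x+x',\ y+y',\ s+s'+m_j(x,y')).
\]
This is a group of order $2^{12}$. We identify $S$ with the central subgroup
$\{(0,0,s)\}$ and set $z = (0,0,2t)$.
\end{defn}

The commutator of $(x,y,s)$ and $(x',y',s')$ is $m_j(x,y') - m_j(x',y)$. The two
group laws on $S^3$ agree modulo $\langle z \rangle$, and multiplication by $z$
is the same map for both.

\begin{lemma}
\label{le:K}
The identity map of $S^3$ is a Brauer equivalence $K_0 \to K_1$.
\end{lemma}

\begin{proof}
We first check that every $g = (x,y,s)$ outside $S$ is conjugate to $gz$. By
symmetry we may suppose $x \neq 0$. Some integer multiple $x'$ of $x$ is a
non-zero element of $2S$. Then $m_j(x,S) \supset m_j(x',S) = x'S$, and this
ideal contains $2t$.

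So $Z(K_j) = S$, and each non-central class of $K_j$ is the full preimage of a
class of the common quotient by $\langle z\rangle$. The two groups therefore
have the same classes. They also have the same irreducible characters with $z$
in the kernel. Any other irreducible character vanishes outside $S$. It thus has
degree $|K_j:S|^{1/2} = 16$ and equals $16\lambda$ on $S$, where $\lambda$ is a
linear character of $S$ with $\lambda(z) = -1$. Every such $\lambda$ occurs. This
description does not depend on $j$.

Finally, $g^n = (nx,ny,ns + \binom n2 m_j(x,y))$. The two values of $g^n$ differ
by $z^l$, where $l = \binom n2 x_1y_1$. If $g^n \notin S$, they are conjugate.
Suppose that $g^n \in S$, so that $nx_1 = 0$. Then either $x_1$ is even or $4$
divides $n$. In both cases $l$ is even and the two values are equal.
\end{proof}

Let $e = (a^8,a^8)$, a central involution of $W_\e$. We form the central
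products
\[
L_{\e,j} \ = \ (W_\e \times K_j)/\langle (e,z) \rangle,
\]
which have order $2^{30}$. We regard $W_\e$ and $K_j$ as commuting subgroups of
$L_{\e,j}$, with $e = z$.

\begin{thm}
\label{thm:brauer}
Let $G = L_{0,0} \times L_{1,1}$ and $H = L_{0,1} \times L_{1,0}$. Then
\begin{enumerate}
\item $\bF_2G \simeq \bF_2H$;
\item $G$ and $H$ have the same character table and power maps;
\item $G$ and $H$ are not isoclinic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $\bF_2L_{\e,j} = (\bF_2W_\e \otimes \bF_2K_j)/(e \otimes z - 1)$. The
isomorphism $\bF_2W_1 \simeq \bF_2W_0$ of Corollary \ref{cor:wreath} fixes $e$,
because $\phi(a) = a$. Hence $\bF_2L_{0,j} \simeq \bF_2L_{1,j}$ for each $j$, and
\[
\bF_2G \ \simeq \ \bF_2L_{1,0} \otimes \bF_2L_{0,1} \ \simeq \ \bF_2H.
\]

(2) A direct product of Brauer equivalences is a Brauer equivalence. By Lemma
\ref{le:K}, the identity map is therefore a Brauer equivalence
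$W_\e \times K_0 \to W_\e \times K_1$. It commutes with multiplication by
$(e,z)$, so it induces a Brauer equivalence $L_{\e,0} \to L_{\e,1}$. Taking
products again gives a Brauer equivalence $G \to H$.

(3) For a group $Y$, let $E(Y)$ be the subgroup generated by the eighth powers
of the elements of $C_{Y'}(Y'')$. It depends only on the group $Y'$. The
following property is therefore preserved by isoclinism:
\begin{quote}
$(**)$ there are $g,h \in Y$ such that $1 \neq [g,h] \in E(Y)$ and
$[g,Y] = [h,Y]$ is cyclic of order $4$.
\end{quote}

We have $L_{\e,j}' = N_\e K_j'$, where $K_j'$ is central of exponent $4$, and so
$L_{\e,j}'' = N_\e'$. By Lemma \ref{le:P}, the eighth power of an element of
$N_\e$ is $1$ or $e$. Lemma \ref{le:subdirect} now gives $E(L_{0,j}) = 1$ and
$E(L_{1,j}) = \langle e \rangle$. Thus $E(G)$ and $E(H)$ are each generated by
the element $e = z$ of the second direct factor.

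The group $G$ satisfies $(**)$. Indeed, take $g = (t,0,0)$ and $h = (0,t,0)$ in
$K_1 \subset L_{1,1}$. Both $[g,G]$ and $[h,G]$ equal $(\bZ/4)t \subset S$, and
$[g,h] = m_1(t,t) = z$.

Suppose that $H$ satisfies $(**)$. Projecting to the second factor $L = L_{1,0}$,
we obtain $g,h \in L$ with $[g,h] = e$ such that $[g,L]$ and $[h,L]$ lie in one
cyclic group $C$ of order at most $4$. The involution of $C$ is $e$. Write
$g = g_1g_2$ and $h = h_1h_2$ with $g_1,h_1 \in W_1$ and $g_2,h_2 \in K_0$. Then
$[g_1,W_1]$, $[h_1,W_1]$, $[g_2,K_0]$ and $[h_2,K_0]$ all lie in $C$.

If $g_1$ were outside the base group $P_1 \times P_1$, then the first coordinate
of $[g_1,(a,1)]$ would be $a$, which has order $16$. So $g_1$ lies in the base
group. Its commutators with the base group lie in $C \cap (P_1' \times P_1')$,
and this intersection is trivial since $e \notin P_1' \times P_1'$. Hence $g_1$
is central in the base group. The same holds for $h_1$, and so $[g_1,h_1] = 1$.

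Write $g_2 = (x,y,s)$ and $h_2 = (x',y',s')$. Since $m_0$ is the multiplication
of $S$, the group $[g_2,K_0][h_2,K_0]$ is the ideal $\mathfrak a$ generated by
$x,y,x',y'$. Its additive group is cyclic, with generator $q$ say. The additive
group of $S$ is not cyclic, so $q$ lies in the maximal ideal $(2,t)$. Every
element of $(2,t)$ has square zero, whence $\mathfrak a^2 = 0$. It follows that
$[g_2,h_2] = xy'-x'y$ is trivial.

We conclude that $[g,h] = [g_1,h_1][g_2,h_2] = 1$, contrary to $[g,h] = e$.
\end{proof}

\end{document}
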